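\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dI}{d_I}
\newcommand{\dFD}{d_{FD}}
\newcommand{\dGH}{d_{fGH}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\inte}{int}

\title{Optimal Equivalence Constants for the Interleaving and\\ Functional Distortion Metrics on Reeb Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interleaving distance $\dI$ and the functional distortion distance $\dFD$ of finite Reeb graphs are known to satisfy the tight bounds $\dI\le\dFD\le3\dI$. In this paper, we compare the two distances for Reeb spaces of arbitrary continuous maps from Peano continua to $\R^n$. We prove that $\dI\le\dFD\le(2\lambda^{n-1}+1)\dI$, where $\lambda$ measures the cost of filling small spheres of dimensions $1,\dots,n-1$. For $n=1$ there is nothing to fill, so the known bounds hold without any tameness assumption. For $n\ge2$ the filling hypothesis cannot be removed. If the comparison maps are allowed to be discontinuous, no hypothesis is needed in any dimension: the resulting functional Gromov--Hausdorff distance lies between $\dI/3$ and $3\dI$, and for Reeb graphs the upper constant improves from $3$ to $2$. For the maximum norm on $\R^n$, every one of these constants is optimal, for all $n$ and all $\lambda$.
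\end{abstract}

\section{Introduction}

The Reeb graph of a real valued function records how the components of its level sets appear, merge, split and vanish. It is a standard descriptor in shape analysis; see \cite{Biasotti} for a survey. When several functions are measured on one domain, the same construction applied to a map into $\R^n$ gives the Reeb space \cite{EHP}, which is the object approximated by Mapper \cite{Singh,MW}.

Working with these summaries on noisy data calls for a metric. The interleaving distance $\dI$ of de~Silva, Munch and Patel \cite{dSMP} compares the cosheaves of connected components, and Munch and Wang \cite{MW} extended it to Reeb spaces. The functional distortion distance $\dFD$ of Bauer, Ge and Wang \cite{BGW} asks for a pair of continuous maps that nearly preserve function values and distances. Dropping continuity gives the functional Gromov--Hausdorff distance $\dGH$ \cite{CCGMO,BGW}. Gromov--Hausdorff stability for Reeb spaces has been studied in \cite{Curry}.

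Bauer, Munch and Wang proved that $\dI$ and $\dFD$ are strongly equivalent on finite Reeb graphs. Their first bound was $\dI\le\dFD\le7\dI$, and the published version lowers $7$ to $3$ \cite{BMW}. Bauer, Bjerkevik and Fluhr \cite{BBF} showed that $3$ is tight, and Ghosh, Munch and Wang \cite{GMW} recently made the construction algorithmic. Together with the comparison $\dGH\le\dFD\le3\dGH$ of \cite[Section~5]{BGW}, these results give $\dI/3\le\dGH\le3\dI$. All of these comparisons concern real valued functions whose Reeb graphs are finite or locally finite.

In this paper, we remove both restrictions and determine the optimal constants. In Section~\ref{sec:main} we prove that Reeb spaces over $\R^n$ satisfy
\[
\dI\le\dFD\le(2\lambda^{n-1}+1)\,\dI ,
\]
provided that spheres of dimensions $1,\dots,n-1$, up to a scale just above $\lambda^{n-2}\dI$, can be filled at the price of a factor $\lambda$. The case $n=1$ is the theorem of \cite{BMW}, now for all continuous functions. We also prove, with no filling hypothesis, that
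\[
\tfrac13\,\dI\le\dGH\le2\,\dI\quad(n=1),\qquad\qquad \tfrac13\,\dI\le\dGH\le3\,\dI\quad(n\ge2).
\]
The constant $2$ improves on the previous bound already for finite graphs. It comes from choosing the partner of each point carefully, a possibility raised in the discussion of the first version of \cite{BMW}. In Section~\ref{sec:tight} we show that, for the maximum norm, none of the constants can be improved and the scale in the filling hypothesis cannot be lowered. In particular, $\dI$ and $\dFD$ are not strongly equivalent on the class of all Reeb spaces when $n\ge2$. Section~\ref{sec:bottleneck} draws a consequence for persistence diagrams.

\section{Definitions}

Fix a norm on $\R^n$. We write $B(p,r)$ for the closed ball, and $A^r=A+B(0,r)$ for the thickening of a set $A\subseteq\R^n$. A \emph{Peano continuum} is a nonempty, compact, connected, locally connected metrizable space. In such a space, the components of an open set are open and path connected \cite{Nadler}.

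\subsection{Reeb Spaces}

Take a continuous map from a Peano continuum to $\R^n$, and collapse each component of each level set to a point. By the monotone--light factorization theorem \cite{Nadler}, the quotient is again a Peano continuum, and the induced map has totally disconnected level sets. We use this as the definition.

\begin{definition}
A \emph{Reeb space} over $\R^n$ is a pair $(X,f)$, where $X$ is a Peano continuum and $f:X\to\R^n$ is continuous with totally disconnected level sets. It is \emph{piecewise linear} (PL) if $X$ is a compact polyhedron and $f$ is PL.
\end{definition}

Up to isomorphism, the PL Reeb spaces over $\R$ are the connected finite Reeb graphs. By a theorem of Hurewicz \cite[Theorem~VI~7]{HW}, a continuous map of compact metric spaces with totally disconnected fibers cannot lower dimension. Hence $\dim X\le n$: every open cover of $X$ has a finite open refinement in which each point lies in at most $n+1$ sets.

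A subset of $X$ \emph{lies over} $A\subseteq\R^n$ if $f$ maps it into $A$. We write ``$x\sim x'$ over $A$'' if $x$ and $x'$ belong to a connected set lying over $A$.

\begin{definition}\label{def:conn}
Let $\lambda\ge1$ and $0<\rho\le\infty$. A Reeb space $(X,f)$ over $\R^n$ is \emph{$\lambda$-connected below scale $\rho$} if, for all $p\in\R^n$, $0<r<\rho$ and $1\le k\le n-1$, every continuous map $S^k\to f^{-1}B(p,r)$ is null-homotopic in $f^{-1}B(p,\lambda r)$.
\end{definition}

Nothing is required for $k=0$. Thus every Reeb space over $\R$ satisfies the definition with $\lambda=1$ and $\rho=\infty$.

Every PL Reeb space satisfies it for some $\lambda$ and $\rho$. Indeed, embed $X$ simplicially in a Euclidean space, with $f$ affine, and therefore injective, on each simplex. A component of $f^{-1}B(p,r)$ is a connected union of a bounded number of convex sets of diameter $O(r)$. For small $r$, contract it along straight lines, and apply a PL retraction of a neighborhood of $X$ onto $X$. This retraction and $f$ are Lipschitz, so the contraction lies over $B(p,O(r))$.

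\subsection{Interleaving Distance}

For an open set $U\subseteq\R^n$, put $F(U)=\pi_0f^{-1}(U)$ and $G(U)=\pi_0g^{-1}(U)$. We write $[x]$ for the component containing a point $x$.

\begin{definition}[Interleaving Distance, \cite{dSMP,MW}]
An \emph{$\e$-interleaving} of $(X,f)$ and $(Y,g)$ consists of maps $\varphi_U:F(U)\to G(U^\e)$ and $\psi_U:G(U)\to F(U^\e)$, natural with respect to inclusions of open sets, such that $\psi_{U^\e}\varphi_U$ and $\varphi_{U^\e}\psi_U$ are the maps induced by $U\subseteq U^{2\e}$. The \emph{interleaving distance} $\dI(f,g)$ is the infimum of the $\e$ for which an $\e$-interleaving exists.
\end{definition}

For $n=1$ it makes no difference whether one uses all open sets or only open intervals, since every open set is a disjoint union of open intervals.

\subsection{Functional Distortion Distance}

Let $d_f(x,x')$ be the infimum of $\diam f(K)$ over connected sets $K$ containing $x$ and $x'$. Such a set lies in a path component of the preimage of any open neighborhood of $f(K)$, so paths give the same infimum. For Reeb graphs, $d_f$ is therefore the usual height distance. The function $d_f$ is a pseudometric, and it is continuous because $X$ is locally connected. Clearly
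\begin{equation}\label{eq:ball}
d_f(x,x')<r\quad\Longrightarrow\quad x\sim x'\text{ over }B(f(x),r).
\end{equation}

\begin{definition}[Functional Distortion Distance, \cite{BGW}]
For maps $\Phi:X\to Y$ and $\Psi:Y\to X$, let $C(\Phi,\Psi)$ be the set of all pairs $(x,\Phi(x))$ and $(\Psi(y),y)$, and put
\begin{align*}
D(\Phi,\Psi)&=\sup_{(x,y),(x',y')\in C(\Phi,\Psi)}\tfrac12\,|d_f(x,x')-d_g(y,y')|,\\
\cost(\Phi,\Psi)&=\max\{D(\Phi,\Psi),\ \|f-g\Phi\|_\infty,\ \|g-f\Psi\|_\infty\}.
\end{align*}
The \emph{functional distortion distance} $\dFD(f,g)$ is the infimum of the cost over continuous $\Phi,\Psi$. The \emph{functional Gromov--Hausdorff distance} $\dGH(f,g)$ is the infimum over all $\Phi,\Psi$.
\end{definition}

\section{Pointwise Interleavings and Continuous Selections}

We first restate interleavings in terms of points.

\begin{definition}
Two maps $a:X\to Y$ and $b:Y\to X$, not necessarily continuous, form an \emph{$\e$-pair} if the following conditions hold, together with those obtained by exchanging $(X,f,a)$ and $(Y,g,b)$.
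\begin{itemize}
\item[(P1)] If $A$ is compact and $x\sim x'$ over $A$, then $a(x)\sim a(x')$ over $A^\e$.
\item[(P2)] For every $x$, we have $x\sim ba(x)$ over $B(f(x),2\e)$.
\end{itemize}
\end{definition}

Taking $x=x'$ in (P1) gives $\|f-ga\|_\infty\le\e$. For continuous $a$, this inequality is equivalent to (P1).

\begin{lemma}\label{lem:pair}
An $\e$-pair exists for every $\e>\dI(f,g)$, and for no $\e<\dI(f,g)$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be an $\e$-pair. Two points in one path component of $f^{-1}(U)$ are connected over a compact subset of $U$. By (P1), the formulas $\varphi_U[x]=[a(x)]$ and $\psi_U[y]=[b(y)]$ define natural maps. By (P2), they form an $\e$-interleaving.

Conversely, let $(\varphi,\psi)$ be a $\delta$-interleaving and let $\e=\delta+\eta$ with $\eta>0$. Write $O(p,r)$ for the open ball. Choose $a(x)$ in the component $\varphi_{O(f(x),\eta)}[x]$, and choose $b(y)$ in the same way. By naturality, $\varphi_U[x]=[a(x)]$ whenever $U\supseteq O(f(x),\eta)$. Taking $U=A+O(0,\eta)$ gives (P1). For (P2), take $U=O(f(x),2\eta)$. Then $U^\delta\supseteq O(ga(x),\eta)$, so $[ba(x)]=\psi_{U^\delta}\varphi_U[x]=[x]$ in $F(U^{2\delta})$. Finally, $U^{2\delta}\subseteq B(f(x),2\e)$.
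\end{proof}

Next we replace $a$ by a continuous map. In \cite{BMW} this is done with Michael's selection theorem \cite{Michael}, and in \cite{BBF} by extending along the edges of a subdivision. We use the classical extension over the skeleta of a nerve, as Petersen does for spaces with a contractibility function \cite{Petersen}. The first step uses the interleaving in place of a connectivity assumption, which is why the exponent is $n-1$.

\begin{lemma}\label{lem:select}
Let $(a,b)$ be an $\e$-pair, and let $(Y,g)$ be $\lambda$-connected below a scale $\rho>\lambda^{n-2}\e$. For every $r>\lambda^{n-1}\e$ there is a continuous map $\Phi:X\to Y$ such that
\[
\Phi(x)\sim a(x)\text{ over }B(f(x),r)\qquad\text{for all }x\in X.
\]
\end{lemma}

\begin{proof}
For $\eta>0$, put $r_1=\e+2\eta$ and $r_{k+1}=\lambda(r_k+\eta)$. Then $r_k\to\lambda^{k-1}\e$ as $\eta\to0$. Fix $\eta$ so small that $r_k+\eta<\rho$ for $k\le n-1$, and $r_n+\eta\le r$.

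Cover $X$ by finitely many nonempty open sets $W_i$ of $d_f$-diameter less than $\eta$, so that the nerve $N$ of the cover has dimension at most $n$. For each simplex $\sigma$ of $N$, choose $x_\sigma\in\bigcap_{i\in\sigma}W_i$. If $\tau$ is a face of $\sigma$, then $d_f(x_\tau,x_\sigma)<\eta$.

We construct $h:N\to Y$ with $h(i)=a(x_i)$ on vertices, such that $h(\sigma)$ lies over $B(f(x_\sigma),r_k)$ for each simplex $\sigma$ of dimension $k\ge1$. For an edge $\sigma=\{i,j\}$, \eqref{eq:ball} and (P1) give $a(x_i)\sim a(x_j)$ over $B(f(x_\sigma),\e+\eta)$. Hence a path over $B(f(x_\sigma),r_1)$ joins these points. If $\sigma$ has dimension $k+1\ge2$, then $h(\partial\sigma)$ lies over $B(f(x_\sigma),r_k+\eta)$, and Definition~\ref{def:conn} provides the extension to $\sigma$.

Let $\nu:X\to N$ be given by a partition of unity subordinate to the cover, and put $\Phi=h\nu$. Given $x$, let $\sigma=\{i\mid x\in W_i\}$ and pick $i\in\sigma$. The connected set $h(\sigma)$ contains $\Phi(x)$ and $a(x_i)$, and lies over $B(f(x),r_n+\eta)$. Moreover, $a(x_i)\sim a(x)$ over $B(f(x),\e+\eta)$ by (P1).
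\end{proof}

\section{Interleaving and Functional Distortion}\label{sec:main}

We prove the inequalities one at a time and collect them in Theorem~\ref{thm:main}.

\subsection{The Easy Direction}

\begin{lemma}\label{lem:easy}
All Reeb spaces over $\R^n$ satisfy $\dI\le\dFD$ and $\dI\le3\dGH$.
\end{lemma}

\begin{proof}
Suppose $\cost(\Phi,\Psi)<\delta$. Comparing the pairs $(x,\Phi(x))$ and $(\Psi\Phi(x),\Phi(x))$ shows that $d_f(x,\Psi\Phi(x))<2\delta$. By \eqref{eq:ball} and symmetry, $(\Phi,\Psi)$ satisfies (P2) for every $\e\ge\delta$. If the maps are continuous, they are therefore a $\delta$-pair.

In general, let $K$ be a connected set over $A$ containing $x$ and $x'$. Since $d_f$ is continuous, there is a chain $x=x_0,\dots,x_m=x'$ in $K$ with $d_f(x_i,x_{i+1})<2(\delta-\cost(\Phi,\Psi))$. Then $d_g(\Phi(x_i),\Phi(x_{i+1}))<2\delta$, so $\Phi(x_i)\sim\Phi(x_{i+1})$ over $B(g\Phi(x_i),2\delta)\subseteq A^{3\delta}$. The same holds for $\Psi$, so $(\Phi,\Psi)$ is a $3\delta$-pair. Now apply Lemma~\ref{lem:pair}.
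\end{proof}

\subsection{The Hard Direction}

Fix an $\e$-pair $(a,b)$. For $c\ge\e$, call $(x,y)\in X\times Y$ \emph{$c$-matched} if
\[
y\sim a(x)\text{ over }B(f(x),c)\qquad\text{and}\qquad x\sim b(y)\text{ over }B(g(y),c).
\]
This notion and the next lemma are adapted from the contortion pairs of \cite{BBF}.

\begin{lemma}\label{lem:matched}
If every element of $C(\Phi,\Psi)$ is $c$-matched, then $\cost(\Phi,\Psi)\le c$.
\end{lemma}

\begin{proof}
Let $(x,y)$ and $(x',y')$ be $c$-matched. Then $\|f(x)-g(y)\|\le c$. Let $K$ be a connected set containing $x$ and $x'$, and let $A$ be the closure of $f(K)$. We have $y\sim a(x)\sim a(x')\sim y'$ over $A^c$, and $\diam A^c\le\diam A+2c$. Thus $d_g(y,y')\le d_f(x,x')+2c$. The opposite bound is symmetric.
\end{proof}

\begin{lemma}\label{lem:return}
Let $r\ge\e$, and suppose that $y\sim a(x)$ over $B(f(x),r)$. Then $x\sim b(y)$ over $B(f(x),r+\e)$. In particular, $(x,y)$ is $(2r+\e)$-matched.
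\end{lemma}

\begin{proof}
By (P1) and (P2), $b(y)\sim ba(x)\sim x$ over $B(f(x),r+\e)$. This ball is contained in $B(g(y),2r+\e)$.
\end{proof}

The second radius in this proof comes from moving the center of a ball from $f(x)$ to $g(y)$. On the real line we can avoid that loss. We move $x$ to a nearby point $x'$ that has a suitable partner at exactly its own height, and give that partner to $x$.

\begin{lemma}\label{lem:two}
Let $n=1$ and $r>\e$. Then every $x\in X$ belongs to a $2r$-matched pair.
\end{lemma}

\begin{proof}
If $f(X)\subseteq B(f(x),r)$, take $y=a(x)$. The connected space $X$ lies over $B(g(y),2r)$, so $(x,y)$ is $2r$-matched.

Otherwise, follow a path from $x$ until its height reaches $r$. This gives a connected set $K\ni x$ with $f(K)=[m,m+r]$ for some $m$. Let $\Phi$ be the continuous map of Lemma~\ref{lem:select}, so that $|f-g\Phi|\le r$. We claim that there are $x'\in K$ and $y\in\Phi(K)$ with
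\begin{equation}\label{eq:level}
g(y)=f(x')\qquad\text{and}\qquad y\sim\Phi(x')\text{ over }B(f(x'),r).
\end{equation}
If $g\Phi(x')=f(x')$ for some $x'\in K$, take $y=\Phi(x')$. If not, then $g\Phi-f$ has constant sign on $K$. Suppose that $g\Phi<f$ on $K$, and choose $x'\in K$ with $f(x')=m$. Then $\Phi(K)$ lies over $[m-r,m+r]=B(f(x'),r)$. We have $g\Phi<m$ at $x'$, and $g\Phi\ge m$ at any point of $K$ of height $m+r$. So the connected set $\Phi(K)$ contains a point $y$ of height $m$, and \eqref{eq:level} holds. If $g\Phi>f$ on $K$, argue in the same way with $f(x')=m+r$. This proves the claim.

By \eqref{eq:level} and the choice of $\Phi$, we have $y\sim a(x')$ over $B(f(x'),r)$. Lemma~\ref{lem:return} gives $x'\sim b(y)$ over $B(f(x'),r+\e)\subseteq B(g(y),2r)$. The set $K$ lies over the same ball, so $x\sim b(y)$ over $B(g(y),2r)$. Finally, $\Phi(K)$ lies over $[m-r,m+2r]\subseteq B(f(x),2r)$, and hence $y\sim\Phi(x)\sim a(x)$ over $B(f(x),2r)$.
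\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $(X,f)$ and $(Y,g)$ be Reeb spaces over $\R^n$, equipped with any norm.
\begin{enumerate}
\item If $n=1$, then $\dI\le\dFD\le3\dI$ and $\frac13\dI\le\dGH\le2\dI$.
\item If $n\ge2$, then $\dI\le\dFD$ and $\frac13\dI\le\dGH\le3\dI$. If, in addition, both spaces are $\lambda$-connected below a scale $\rho>\lambda^{n-2}\dI(f,g)$, then
\[
\dFD(f,g)\le(2\lambda^{n-1}+1)\,\dI(f,g).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are Lemma~\ref{lem:easy}. For the upper bounds, take $\e>\dI(f,g)$ and an $\e$-pair $(a,b)$. We use Lemmas~\ref{lem:select}, \ref{lem:return} and~\ref{lem:two} also with the two spaces exchanged.

By Lemma~\ref{lem:return}, every element of $C(a,b)$ is $3\e$-matched, so $\dGH\le3\e$ by Lemma~\ref{lem:matched}. If $n=1$ and $r>\e$, Lemma~\ref{lem:two} lets us choose a $2r$-matched partner for every point of $X$ and of $Y$, so $\dGH\le2r$.

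For $\dFD$, take $\e$ so close to $\dI(f,g)$ that $\lambda^{n-2}\e<\rho$; when $n=1$, use $\lambda=1$ and $\rho=\infty$. For any $r>\lambda^{n-1}\e$, Lemma~\ref{lem:select} gives continuous maps $\Phi$ and $\Psi$. Lemmas~\ref{lem:return} and~\ref{lem:matched} show that their cost is at most $2r+\e$. In each case, let $r$ and $\e$ decrease to their limits.
\end{proof}

\section{Tightness of the Bounds}\label{sec:tight}

In this section $\R^n$ carries the maximum norm, and all examples are PL.

\subsection{Three Examples with Graphs}

\begin{lemma}\label{lem:ladder}
For every integer $m\ge1$ there are finite Reeb graphs with $\dI\le1$ and $\dGH\ge2-6/m$.
\end{lemma}

\begin{proof}
Let $Y=[0,8]$. To build $X$, take copies $J_0,\dots,J_{m^2}$ of $[0,8]$, and glue $J_{i-1}$ to $J_i$ at the heights in
\[
R_i=\{0,8\}\cup\bigl([0,8]\cap(4i/m+4\mathbb Z)\bigr).
\]
Let $f$ and $g$ be the height functions. For $t\in[0,8]$, the interval $B(t,2)$ meets every $R_i$, so its preimage in $X$ is connected. Hence $f:X\to Y$ and the inclusion of $Y$ as $J_0$ form a $1$-pair.

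For $0\le j\le m$, let $x_j$ be the point of height $4$ on $J_{jm}$. A path between two of these points meets $R_i$ in height for $m$ consecutive values of $i$. Either it reaches height $0$ or $8$, or it takes $m$ distinct heights in $(4/m)\mathbb Z$. Thus $d_f(x_j,x_k)\ge4-4/m$ for $j\ne k$. Any map $\Phi:X\to Y$ sends two of these $m+1$ points to within $8/m$ of each other, so $D(\Phi,\Psi)\ge2-6/m$.
\end{proof}

\begin{lemma}\label{lem:fork}
For every $n\ge1$ there are Reeb spaces over $\R^n$ with $\dGH\le1$ and $\dI\ge3$.
\end{lemma}

\begin{proof}
We work in $\R$; the argument is unchanged if $\R$ is regarded as a coordinate axis of $\R^n$. Take two copies of $[-8,2]$, with coordinate $t$. Glue them along $[0,2]$ to get $X$, with $f=t$. Glue them only at $2$ to get $Y$, with $g=t+1$. Let $\Psi:Y\to X$ be the quotient map and $\Phi$ any section. On each copy, $\Psi$ preserves distances. For points with coordinates $s\le t$ on different copies, it changes the distance from $2-s$ to $\max\{t,0\}-s$. So $\cost(\Phi,\Psi)\le1$.

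Suppose that $(a,b)$ is an $\e$-pair with $\e<3$, and let $x_1,x_2\in X$ be the two points of height $-8$. They are connected over $[-8,0]$, so $a(x_1)\sim a(x_2)$ over $[-8-\e,\e]$. This interval misses the top of $Y$, so both images lie on one copy. Hence $a(x_1)\sim a(x_2)$ over $B(-8,\e)$. By (P1) and (P2), $x_1\sim x_2$ over $B(-8,2\e)$. This is false, because that interval does not contain $0$.
\end{proof}

\begin{lemma}\label{lem:cups}
For every $n\ge2$ there are Reeb spaces over $\R^n$, both $1$-connected below scale $2$, with $\dI\le1$ and $\dGH\ge3$.
\end{lemma}

\begin{proof}
We work in a coordinate plane. Let $T(u,h)$ be the tree consisting of the segment $\{0\}\times[-h,h]$, the \emph{cup}
\[
\bigl([-u,u]\times\{h\}\bigr)\cup\bigl(\{-u,u\}\times[h,h+2]\bigr),
\]
and the mirror image of this cup in the horizontal axis. Let $Y=T(3,3)$. Let $X$ be $T(2,4)$ with a second copy of each cup, attached to the original cup only at its two tips. Let $f$ and $g$ be the evident maps to the plane. The only cycles are the two doubled cups, which have diameter $4$. So the preimage of any ball of radius less than $2$ is a forest.

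Let $\pi:X\to T(2,4)$ identify the copies of each cup. The homeomorphism $\theta:T(2,4)\to T(3,3)$ that is linear on corresponding segments moves points by at most $1$. Each $x$ on a second cup is joined to $\pi(x)$ through the nearer tip, over a half cup of diameter $2$. So $(\theta\pi,\theta^{-1})$ is a $1$-pair.

Let $x_\pm$ be the points over $(0,\pm4)$ on the second cups. Every path between them passes through tips at heights $6$ and $-6$, so $d_f(x_+,x_-)\ge12$. If $\|f-g\Phi\|_\infty<3$, then both points $\Phi(x_\pm)$ have first coordinate in $(-3,3)$. They then lie in the connected set $Y\cap[-3,3]^2$, of diameter $6$, and so $D(\Phi,\Psi)\ge3$.
\end{proof}

\subsection{An Example in Every Dimension}

The next example is a cube with a thin hole, which is closed off by a large folded cap. The interleaving distance sees only the width of the hole, whereas a continuous map across the hole must cover the far end of the cap.

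\begin{lemma}\label{lem:cap}
Let $n\ge2$, $\lambda\ge1$ and $w=\lambda^{n-2}$, and let $L$ satisfy $L\ge\lambda w$ and $L>w$. There are Reeb spaces over $\R^n$ with $\dI\le1$ and $\dFD\ge2L+1$ that are both $\lambda$-connected below scale $w$. If $L=\lambda w$, they are $\lambda$-connected below some scale $\rho>w$.
\end{lemma}

A \emph{box} is a product $Q=Q_1\times\dots\times Q_n$ of compact intervals. We call $Q$ \emph{one-sided} for a box $K$ with nonempty interior if they meet and some $Q_i$ contains exactly one endpoint of $K_i$. The proof uses three elementary facts.
\begin{itemize}
\item[(B1)] If $Q$ meets a box $K$, then $Q$ deformation retracts onto $Q\cap K$, and $Q\setminus\inte K$ onto $Q\cap\partial K$. To see this, move each coordinate linearly to the nearest point of $K_i$.
\item[(B2)] If $Q$ is one-sided for $K$, then $Q\cap\partial K$ is contractible. Sliding the $i$th coordinate to the endpoint in question retracts it onto a convex set.
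\item[(B3)] Suppose $[t-r,t+r]\subset(-k,k)$ and $k\le\lambda r$. Extend this interval up to $k$ if $t\ge0$, and down to $-k$ otherwise. The result lies in $[t-\lambda r,t+\lambda r]$ and contains exactly one of $\pm k$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
\emph{Construction.} Put $w_1=1$, $w_i=\lambda^{i-2}$ for $2\le i\le n$, and $v_i=w_i+L-w$ for all $i$. Both sequences are nondecreasing, with consecutive ratios at most $\lambda$. Moreover,
\[
w<v_{n-1}\le v_n=L.
\]
The first inequality follows from $L>w$ if $n=2$ or $\lambda=1$, and otherwise from $\lambda+1/\lambda>2$. Define
\[
H=\prod_{i\le n}[-w_i,w_i],\qquad P=\prod_{i<n}[-v_i,v_i]\times[-L,3L],\qquad E=[-7L,7L]^n,
\]
and let $H_0=\{p\in H\mid p_1=p_2=0\}$. Let $S$ be the $n$-sphere obtained by gluing a \emph{front} and a \emph{back} copy of $P$ along $\partial P$. We regard $H$ as a subset of the front copy, and put $z=(0,\dots,0,3L)\in\partial P$.

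Let $X_0$ be the union of $E$ and $S$, glued along $H_0$. Let $Y_0$ be the union of $E\setminus\inte H$ and the \emph{cap} $S\setminus\inte H$, glued along $\partial H$. The cap is an $n$-disk with boundary $\partial H$, and $z$ is an interior point of it.

On $E$, let $f$ and $g$ be the inclusion into $\R^n$. On $S$, both maps keep the first $n-1$ coordinates. With $\eta=(L-w)/2$, the map $g$ replaces the last coordinate $t$ by $\alpha(t)$, and $f$ replaces it by $\beta(t)$, where
\[
\alpha(t)=L-|t-L|,\qquad \beta(t)=\alpha(t)+\max\{0,\,1-|t-L|/\eta\}.
\]
Both functions equal $t$ for $t\le L-\eta$, so $f$ and $g$ are well defined. Both increase strictly up to $t=L$, where $\alpha=L$ and $\beta=L+1$, and then decrease strictly to $-L$ at $t=3L$.

Finally, let $X$ and $Y$ consist of two copies of $X_0$ and of $Y_0$, respectively, glued at $z$. On the second copies, compose $f$ and $g$ with the reflection in the hyperplane $p_n=-L$. Both maps are PL and finite-to-one, so we have two Reeb spaces.

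\smallskip
\emph{Step 1: $\dI\le1$.} Let $s:\R\to\R$ be zero on $[-1,1]$, the identity outside $[-1-\eta,1+\eta]$, and linear on the two remaining intervals. Let $\kappa:\R^n\to\R^n$ apply $s$ to the first two coordinates. Since $1+\eta<v_1=v_2$, each of $E$, $P$ and $\partial P$ is its own preimage under $\kappa$. Also $\kappa(z)=z$ and $\kappa^{-1}(H_0)=H$. Hence $\kappa$ induces a continuous surjection $q:Y\to X$. Each fiber of $q$ is a box, the boundary of a square, or two boxes joined at $z$, and so is connected.

We have $\|fq-g\|_\infty\le1$, because $|s(t)-t|\le1$ and $|\beta-\alpha|\le1$. These two changes act on the same coordinate only if $n=2$. In that case $1+\eta=L-\eta$, so they act on disjoint intervals.

Let $a$ be any section of $q$. Since $q$ is a closed surjection with connected fibers, preimages of connected sets are connected. This gives (P1) for $a$ with $\e=1$, and (P1) for $q$ holds by continuity. Further, $qa$ is the identity, and $y$ and $aq(y)$ lie in one fiber of $q$, which lies over $B(g(y),2)$. So $(a,q)$ is a $1$-pair.

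\smallskip
\emph{Step 2: $\dFD\ge2L+1$.} Let $\Phi:X\to Y$ be continuous with $\|f-g\Phi\|_\infty\le2L+1$. We claim that each of the two copies of $E$ contains a point that is mapped to $z$.

Suppose that one copy does not, and identify it with its image under $f$. Its image under $\Phi$ is connected, so it lies in one copy of $Y_0\setminus\{z\}$. Let $o\in\R^n$ be the center of the hole of that copy, so $o=0$ or $o=(0,\dots,0,-2L)$. The cap minus $z$ retracts onto $\partial H$. Composing this retraction with $g$, and keeping $g$ off the cap, gives a continuous map $g':Y_0\setminus\{z\}\to\R^n\setminus\{o\}$. The image of the cap has diameter $2L$, so $\|g'-g\|_\infty\le2L$. The ball $B(o,4L+1)$ lies in our copy of $E$, and $p\mapsto o+p-g'\Phi(p)$ maps this ball to itself. By Brouwer's theorem there is a fixed point $p$. Then $g'\Phi(p)=o$, a contradiction.

Thus there are points $x,x'$ in the two copies of $E$ with $\Phi(x)=\Phi(x')$. Any path from $x$ to $x'$ runs between $H_0$ and $z$ in both spheres, so it crosses $t=L$ in both. There the last coordinate of $f$ equals $L+1$ and $-3L-1$, respectively. Hence $d_f(x,x')\ge4L+2$, and $D(\Phi,\Psi)\ge2L+1$.

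\smallskip
\emph{Step 3: connectivity.} Put $\rho=v_{n-1}$ if $L=\lambda w$, and $\rho=w$ otherwise. Let $B=B(p,r)$ with $r<\rho$, and let $B'=B(p,\lambda r)$. We show, for $X$ and $Y$ together, that each component of the preimage of $B$ can be contracted over $B'$. The two halves are symmetric, so we use the coordinates of the first.

The preimage of $B$ in $P$ consists of at most two disjoint boxes. Let $Q$ be one of them. Since $r<v_{n-1}\le L$, we have $Q_{n-1}\ne P_{n-1}$ and $Q_n\ne P_n$. Also $Q$ cannot both meet $H$ and contain $z$, as it would then contain a segment whose image has length at least $2L$. If $Q$ meets $H$, then $Q\cap H=B\cap H$.

We enlarge $Q$ to a box $\hat Q\subseteq P$ lying over $B'$. If $Q$ misses $\partial P$ or is one-sided for $P$, put $\hat Q=Q$. Otherwise, let $j\le n-2$ be the largest index with $Q_j=P_j$. Then $v_{j+1}\le\lambda v_j\le\lambda r$, and $Q_{j+1}=B_{j+1}\subset(-v_{j+1},v_{j+1})$. Extend this side by (B3) to get a box $\hat Q$ that is one-sided for $P$. In all cases,
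\begin{equation}\label{eq:hat}
\hat Q\text{ misses }H,\quad\text{or }\hat Q\text{ is one-sided for }H,\quad\text{or }\hat Q\cap H=B\cap H.
\end{equation}
To check this after an extension, assume by symmetry that $p_{j+1}\ge0$. If $\hat Q$ meets $H$, its extended side contains $w_{j+1}$. If that side also contains $-w_{j+1}$, then $p_{j+1}-r\le-w_{j+1}$. So $Q_{j+1}$ already contains $H_{j+1}$, and $\hat Q\cap H=Q\cap H=B\cap H$.

Let $Z(Q)$ be the union of the following pieces, with $\inte H$ removed from the first and third in the case of $Y$:
\begin{itemize}
\item the front copy of $\hat Q$;
\item the back copy of $\hat Q$, if $Q$ meets $\partial P$;
\item the box $B\cap E$, if $Q$ meets $H_0$ in the case of $X$, or meets $H$ in the case of $Y$.
\end{itemize}
The set $Z(Q)$ lies over $B'$. A component of the preimage of $B$ that avoids $z$ is either a convex subset of $E$ or of the back copy of $P$, or is contained in some $Z(Q)$. A component containing $z$ is a wedge of two sets $Z(Q)$, one in each half, for which $\hat Q=Q$ misses $H$.

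By (B2), $\hat Q\cap\partial P$ is contractible whenever the second piece is present. It is a subpolyhedron of the contractible back copy of $\hat Q$, which therefore deformation retracts onto it. By (B1), the third piece deformation retracts onto its intersection with the first. So $Z(Q)$ deformation retracts onto its first piece. That piece is convex in the case of $X$, and also in the case of $Y$ if $\hat Q$ misses $H$. This settles all components in $X$, and the component of $z$ in $Y$.

In the remaining case, (B1) retracts $Z(Q)$ further onto $\hat Q\cap\partial H$. By \eqref{eq:hat} and (B2), it only remains to contract a nonempty set $B\cap\partial H$ over $B'$. There are three possibilities.
\begin{itemize}
\item If $B$ is one-sided for $H$, apply (B2).
\item If $B\supseteq H$, then $r\ge w$, so we are in the case $L=\lambda w$. Hence $B'=B^{(\lambda-1)r}$ contains $H^{L-w}=\prod_i[-v_i,v_i]$. This is the image of the cap, which is a disk containing $\partial H$.
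\item Otherwise each $B_i$ contains both endpoints of $H_i$ or neither, and both cases occur. Choose consecutive indices $i,j$, in either order, with $B_i\subset(-w_i,w_i)$ and $B_j\supseteq H_j$. Then $w_i\le\lambda w_j\le\lambda r$. By (B3), $B$ lies in a box $\hat B\subseteq B'$ that is one-sided for $H$, and $\hat B\cap\partial H$ is contractible by (B2).\qedhere
\end{itemize}
\end{proof}

Combining the examples gives the converse to Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:tight}
For the maximum norm, every constant in Theorem~\ref{thm:main} is optimal, for each $n\ge1$ and each $\lambda\ge1$. If $n\ge2$ and the hypothesis $\rho>\lambda^{n-2}\dI$ is weakened to $\rho\ge\lambda^{n-2}\dI$, then no bound of the form $\dFD\le C\dI$ holds. In particular, $\dI$ and $\dFD$ are not strongly equivalent on PL Reeb spaces over $\R^n$ for $n\ge2$.
\end{theorem}

\begin{proof}
Two one-point spaces give equality in $\dI\le\dFD$. The three bounds for $\dGH$ are tight by Lemmas~\ref{lem:ladder}, \ref{lem:fork} and~\ref{lem:cups}. For $n=1$, the supremum of $\dFD/\dI$ over Reeb graphs is $3$ by \cite{BBF}. For $n\ge2$, the constant $2\lambda^{n-1}+1$ is attained by Lemma~\ref{lem:cups} if $\lambda=1$, since $\dGH\le\dFD$, and by Lemma~\ref{lem:cap} with $L=\lambda^{n-1}$ if $\lambda>1$. For the last two assertions, let $L\to\infty$ in Lemma~\ref{lem:cap}.
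\end{proof}

\section{Consequences for the Bottleneck Distance}\label{sec:bottleneck}

The pseudometric $d_f$ is a metric. Indeed, if $d_f(x,x')=0$, then a Hausdorff limit of paths from $x$ to $x'$ is a connected subset of a level set, so $x=x'$. Since $d_f$ is continuous, $(X,d_f)$ is compact. Let $\mathrm{Dg}_k(X,d_f)$ be the degree $k$ persistence diagram of its Vietoris--Rips filtration, parametrized by diameter, with coefficients in a field.

For totally bounded metric spaces, the bottleneck distance $d_B$ between these diagrams is at most twice the Gromov--Hausdorff distance \cite[Theorem~5.2]{CdSO}. The latter is at most $\dGH$, because $C(\Phi,\Psi)$ is a correspondence. Theorem~\ref{thm:main} therefore gives the following stability bound, which needs no filling hypothesis.

\begin{corollary}
For all Reeb spaces $(X,f)$ and $(Y,g)$ over $\R^n$ and all $k\ge0$,
\[
d_B\bigl(\mathrm{Dg}_k(X,d_f),\mathrm{Dg}_k(Y,d_g)\bigr)\le
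\begin{cases}4\,\dI(f,g)&\text{if }n=1,\\ 6\,\dI(f,g)&\text{if }n\ge2.\end{cases}
\]
\end{corollary}

\section{Discussion}

Our results measure what it costs to insist on continuous comparison maps. For Reeb graphs, continuity raises the optimal constant from $2$ to $3$. For Reeb spaces over $\R^n$ with $n\ge2$, it raises the constant from $3$ to $2\lambda^{n-1}+1$, and to infinity when there is no control on fillings.

Theorem~\ref{thm:main} holds for every norm, but for $n\ge2$ we have proved that its upper constants are exactly optimal only for the maximum norm. The order of growth $\lambda^{n-1}$ is correct for every norm. To see this, rescale the norm so that it lies between the maximum norm and $K$ times the maximum norm. The spaces of Lemma~\ref{lem:cap} with $L=\lambda^{n-1}$ then have $\dI\le K$ and $\dFD\ge2L+1$. They are $K\lambda$-connected below the scale $L-w$, which exceeds $(K\lambda)^{n-2}K$ for large $\lambda$. We do not know the exact constants for the Euclidean norm. Finally, the graphs of Lemma~\ref{lem:ladder} have many loops, and it would be interesting to know whether the constant $2$ can be lowered for contour trees.

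\begin{thebibliography}{99}

\bibitem{BBF} U.~Bauer, H.~B. Bjerkevik, and B.~Fluhr. Tight quasi-universality of Reeb graph distances. \emph{Journal of Applied and Computational Topology}, 2025. arXiv:2112.00720.

\bibitem{BGW} U.~Bauer, X.~Ge, and Y.~Wang. Measuring distance between Reeb graphs. In \emph{Symposium on Computational Geometry}, 2014. Full version: arXiv:1307.2839.

\bibitem{BMW} U.~Bauer, E.~Munch, and Y.~Wang. Strong equivalence of the interleaving and functional distortion metrics for Reeb graphs. In \emph{Symposium on Computational Geometry}, 2015. First version: arXiv:1412.6646, December 2014.

\bibitem{Biasotti} S.~Biasotti, D.~Giorgi, M.~Spagnuolo, and B.~Falcidieno. Reeb graphs for shape analysis and applications. \emph{Theoretical Computer Science}, 392:5--22, 2008.

\bibitem{CCGMO} F.~Chazal, D.~Cohen-Steiner, L.~J. Guibas, F.~M\'emoli, and S.~Y. Oudot. Gromov--Hausdorff stable signatures for shapes using persistence. \emph{Computer Graphics Forum}, 28(5):1393--1403, 2009.

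\bibitem{CdSO} F.~Chazal, V.~de~Silva, and S.~Oudot. Persistence stability for geometric complexes. \emph{Geometriae Dedicata}, 173:193--214, 2014.

\bibitem{Curry} J.~Curry, W.~Mio, T.~Needham, O.~B. Okutan, and F.~Russold. Stability and approximations for decorated Reeb spaces. arXiv:2312.01982, 2023.

\bibitem{dSMP} V.~de~Silva, E.~Munch, and A.~Patel. Categorified Reeb graphs. \emph{Discrete \& Computational Geometry}, 55:854--906, 2016.

\bibitem{EHP} H.~Edelsbrunner, J.~Harer, and A.~K. Patel. Reeb spaces of piecewise linear mappings. In \emph{Symposium on Computational Geometry}, 2008.

\bibitem{GMW} I.~Ghosh, E.~Munch, and B.~Wang. Constructing functional distortion maps from mapper graph interleavings. arXiv:2612.06797, 2026.

\bibitem{HW} W.~Hurewicz and H.~Wallman. \emph{Dimension Theory}. Princeton University Press, 1941.

\bibitem{Michael} E.~Michael. Continuous selections II. \emph{Annals of Mathematics}, 64(3):562--580, 1956.

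\bibitem{MW} E.~Munch and B.~Wang. Convergence between categorical representations of Reeb space and mapper. In \emph{Symposium on Computational Geometry}, 2016. arXiv:1512.04108.

\bibitem{Nadler} S.~B. Nadler, Jr. \emph{Continuum Theory: An Introduction}. Marcel Dekker, 1992.

\bibitem{Petersen} P.~Petersen V. A finiteness theorem for metric spaces. \emph{Journal of Differential Geometry}, 31:387--395, 1990.

\bibitem{Singh} G.~Singh, F.~M\'emoli, and G.~Carlsson. Topological methods for the analysis of high dimensional data sets and 3D object recognition. In \emph{Eurographics Symposium on Point-Based Graphics}, 2007.

\end{thebibliography}

\end{document}
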